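# Exact visibility and stability bounds for superstripes in a spin-orbit-coupled Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stripe phase of a spin-1/2 condensate with Raman-induced spin-orbit coupling using the full Gross-Pitaevskii functional, with no ansatz or expansion. For any miscible interactions, Raman coupling and detuning, and in any dimension, we prove that ground states consist of plane waves or exactly periodic density stripes. For equal intraspecies couplings, the contrast $\mathcal C$ of equilibrium stripes and the detuning $\Delta$ obey the sharp inequality $\mathcal C+|\Delta|/4G_2\le1$, where $G_2$ is the spin-dependent interaction energy. A similar bound holds for unequal couplings, so that bilayer and Feshbach schemes are all limited by $G_2$. We then show that momentum conservation in a ring overcomes this limit by replacing $G_2$ with $G_2+E_r$, where $E_r$ is the recoil energy. For representative parameters, the critical detuning rises from at most $0.39E_r$ to at least $3.89E_r$ in the bilayer, and from at most $0.002E_r$ to $4.0E_r$ in ordinary $^{87}$Rb.

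## 1 Introduction

Raman dressing gives a two-component condensate a dispersion with two minima [1]. When both are occupied, the superfluid develops density fringes [2,3]. In $^{87}$Rb these superstripes are faint, and a detuning of about $10^{-3}E_r$ removes them from the ground state. Separating the spin components into two layers [4] improves the contrast, and Martone [5] found numerically that it raises the critical detuning to about $0.3E_r$. The fringes have since been detected with orbital pseudospins [6] and imaged in $^{41}$K with tuned scattering lengths [7]. These schemes all widen the detuning window by increasing $G_2$. Clock states [8] reduce the noise instead, leaving the window narrow.

The theory, reviewed in [9], relies on a two-wave ansatz [2,3,5], a numerical Bloch-wave ansatz [10], an expansion in the Raman coupling [11], or a weak-coupling model [7]. To our knowledge, periodicity of the ground state has not been proved. Aftalion and Rodiac [12] obtained periodic patterns in a reduced one-dimensional model of segregated components. For scalar supersolids with nonlocal interactions, Lewin and Nam [13] proved a phase transition and left periodicity open.

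In the first part of this paper we prove periodicity and derive bounds on the critical detuning and the contrast that hold at finite density and Raman coupling. In the second part we show that a ring supports stripes at detunings beyond the reach of any equilibrium configuration with the same $G_2$.

## 2 The model and its ground states

### 2.1 Energy functional

With $\hbar$ and the atomic mass set to one, the single-particle Hamiltonian is

$$h_{\rm sp}=\tfrac12\left[(p_x-k_0\sigma_z)^2+p_\perp^2\right]+\frac\Omega2\sigma_x+\frac\delta2\sigma_z ,\qquad \Omega>0. \tag{1}$$

In derivations we also set $k_0=1$, so that $E_r=k_0^2/2=1/2$. Let $n=\Psi^\dagger\Psi$ and $s_i=\Psi^\dagger\sigma_i\Psi$, and let a prime denote $\partial_x$. The energy density is

$$\mathcal H=\tfrac12|\Psi'-i\sigma_z\Psi|^2+\tfrac12|\nabla_\perp\Psi|^2+ws_x+\frac\delta2s_z+\frac{G_1n^2+G_2s_z^2+G_3ns_z}{\bar n}. \tag{2}$$

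Here $\bar n$ is the mean density, $G_{1,2}=\bar n(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}\pm2g_{\uparrow\downarrow})/8$ and $G_3=\bar n(g_{\uparrow\uparrow}-g_{\downarrow\downarrow})/4$. We use the notation

$$w=\frac{\Omega}{4E_r},\quad k=\sqrt{(1-w^2)_+},\quad \Delta=\delta+2G_3,\quad \gamma=\frac{G_2}{G_1},\quad \rho^2=\frac{G_3^2}{4G_1G_2}. \tag{3}$$

We assume miscibility, which means $G_1,G_2>0$ and $\rho^2<1$. The number of transverse dimensions is arbitrary. The bilayer is described by (2) with the effective two-dimensional couplings of [4,5].

We work in the thermodynamic limit. A *state* is a probability distribution of fields $\Psi\in H^1_{\rm loc}$, invariant under translations and global phase rotations, with $\overline{|\nabla\Psi|^2+n^2}<\infty$. The bar denotes the mean, and $\|f\|^2=\overline{|f|^2}$. A state describes what is seen from a random point of a large sample. It allows disordered patterns and phase coexistence, and a periodic field defines a state once its origin and phase are randomized.

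A *ground state* minimizes $\overline{\mathcal H}$ at given $\bar n$. Ground states exist, because minimizing sequences are tight in $L^2_{\rm loc}$, the mean density passes to the limit, and the energy is lower semicontinuous. Since states can be mixed, the minimal energy at fixed $g_{\sigma\sigma'}$ is convex in $\bar n$. A ground state therefore minimizes the mean of $\mathcal L=\mathcal H-\mu n$ among all states, for some $\mu$.

### 2.2 Structure of the ground state

**(I) Periodicity.** *With probability one, the field in a ground state depends on $x$ only and satisfies $\Psi(x+L)=e^{i\beta}\Psi(x)$ for some $L>0$ and real $\beta$. It is either a plane wave or a stripe, meaning that $n(x)$ is periodic and not constant.*

The proof combines Mañé's action potential [14] with a reflection argument, an idea familiar from other pattern-forming problems [15,16]. The map $\Psi(x)\to\Psi^*(-x)$ preserves (2) for all $\delta$ and $G_3$ [9], and we call it the mirror. The key point is that a spinor is real up to a phase under the single condition $s_y=0$.

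*Reduction to one dimension.* Consider paths $x\mapsto\Psi(x)\in\mathbb C^2$ of arbitrary length. Let $e$ be the infimum of the mean of $\mathcal L$ over closed paths, which is finite. The action $A=\int(\mathcal L-e)\,dx$ is then nonnegative on closed paths.

Let $F(u)$ be the infimum of $A$ over paths from $0$ to $u$. Straight paths join $0$ and $u$ in either direction at a cost of at most $C(1+|u|^4)$, so $|F(u)|\le C(1+|u|^4)$. The function $F$ is phase invariant, and short straight paths show that it is continuous.

Any path from $u$ to $v$ has $A\ge F(v)-F(u)$. Its mirror image gives $A\ge F(u^*)-F(v^*)$. With $S(u)=[F(u)-F(u^*)]/2$, the defect

$$\mathcal R=A-S(v)+S(u) \tag{4}$$

is therefore nonnegative. It is additive along a path, and invariant under phase rotations and under the mirror.

Given a state, apply (4) to unit segments parallel to $x$ and average. The two boundary terms are integrable and cancel by translation invariance, so

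$$\overline{\mathcal L}=e+\tfrac12\|\nabla_\perp\Psi\|^2+\overline{\mathcal R}. \tag{5}$$

Closed paths, repeated periodically, define states with $\overline{\mathcal L}$ arbitrarily close to $e$. Hence in a ground state, almost surely, $\nabla_\perp\Psi=0$ and $\mathcal R=0$ on every interval.

A path with zero defect minimizes $A$ at fixed endpoints. It thus solves the stationary Gross-Pitaevskii equation and is analytic. Since $S$ is phase invariant, the path is also minimal under $\Psi\to e^{i\vartheta(x)}\Psi$ for arbitrary $\vartheta(x)$, so its particle current vanishes.

*Reflection.* Suppose $s_y(x_1)=0$, so that $\Psi(x_1)=e^{i\vartheta}\Psi^*(x_1)$ for some $\vartheta$. Keep $\Psi$ for $x\le x_1$ and continue it by $e^{i\vartheta}\Psi^*(2x_1-x)$. The new path is continuous and has zero defect, so it solves the same ordinary differential equation. By uniqueness it coincides with $\Psi$. Every zero of $s_y$ is therefore a mirror point, and two zeros $x_1<x_2$ give $\Psi(x+L)=e^{i\beta}\Psi(x)$ with $L=2(x_2-x_1)$.

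Such zeros exist. The Gross-Pitaevskii equation gives $j_z'=2ws_y$ for the spin current $j_z={\rm Im}(\Psi^\dagger\sigma_z\Psi')-n$. If $s_y$ had no zero on a half-line $x\ge x_0$, then $j_z$ would be strictly monotone there. By the Poincaré recurrence theorem this has probability zero. If $s_y\equiv0$, every $L$ is a period and $\Psi$ is a plane wave.

*Modulation of the density.* It remains to exclude a constant $n$ when $s_y\not\equiv0$. On an interval where $s_y\ne0$, write $s_z=nz$ and $s_x+is_y=n(X+iY)=nc\,e^{i\phi}$, with $c^2=1-z^2$. At zero current,

$$\mathcal L=\frac{n'^2}{8n}+n\left[\frac{z'^2}{8c^2}+\frac{c^2(\phi'+2)^2}{8}+wX+\frac\delta2z-\mu\right]+n^2\,\mathcal U(z), \tag{6}$$

where $\mathcal U$ is quadratic. Suppose that $n$ is constant. Rescale it to $1$, and call $g>0$ the coefficient of $z^2$ in $\mathcal U$. The equation for $n$ and the first integral, of value $\Pi$, read

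$$\frac{z'^2}{8c^2}+\frac{c^2(\phi'+2)^2}{8}+wX+\frac\delta2z-\mu+2\,\mathcal U=0,$$
$$\frac{z'^2}{8c^2}+\frac{c^2(\phi'^2-4)}{8}-wX-\frac\delta2z+\mu-\mathcal U=\Pi .$$

Set $J=-c^2(\phi'+1)$. The sum and difference of these relations, and the equation for $\phi$, become

$$z'^2+J^2=B(z),\qquad 4wX=J-r(z),\qquad 4wY=J'+2zz', \tag{7}$$

with $B=c^4+4c^2(\Pi-\mathcal U)$ and $r=c^2+2(\Pi+\delta z-2\mu+3\,\mathcal U)$.

If $z$ were constant, $J$ would be constant and $Y$ would vanish. We can therefore use $z$ as the variable on a subinterval, and denote $d/dz$ by a dot. Inserting (7) into the identity $X'=-Y\phi'-zz'X/c^2$ gives

$$J\dot J+zJ=q(z),\qquad q=-zr-c^2(\dot r+2z). \tag{8}$$

The constraint $X^2+Y^2=c^2$ then becomes

$$J^2(J-r)^2+(B-J^2)(zJ+q)^2=16w^2c^2J^2 . \tag{9}$$

Thus $J(z)$ is an algebraic function, and (8) persists under analytic continuation to large $z$. The leading terms there are $B\sim(1+4g)z^4$, $r\sim(6g-1)z^2$ and $q\sim(1+6g)z^3$. Dividing (9) by $z^{10}$ shows that on every branch $J/z^2$ tends to a root $\lambda$ of

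$$(1+4g-\lambda^2)(\lambda+1+6g)^2=0 .$$

Differentiating the Puiseux series of $J$ and using (8) gives $2\lambda^2+\lambda=1+6g$. If $\lambda=-1-6g$, this requires $g(1+6g)=0$. If $\lambda^2=1+4g$, it requires $\lambda=-1-2g$ and hence $g=0$. Both contradict $g>0$, which completes the proof of (I).

### 2.3 Critical detuning and contrast

From now on we normalize $\bar n=1$. Let $m=\overline{s_z}$ be the polarization. We define the contrast as $\mathcal C=\sqrt2\,\|n-1\|$, which for sinusoidal fringes equals $(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$.

Introduce $Z=\sigma_z+iw\sigma_y$ and $\eta=\Psi'-iZ\Psi$. Then

$$\tfrac12|\eta|^2=\tfrac12|\Psi'-i\sigma_z\Psi|^2+ws_x+\tfrac12w^2n+\tfrac12ws_y' .$$

Up to a constant, $\overline{\mathcal H}$ is therefore equal to

$$\mathcal E=K+Q+\Gamma(m-D)^2,\qquad D=-\frac{\Delta}{4\Gamma}, \tag{10}$$

with $\Gamma=G_2$. Here $K=\frac12\|\eta\|^2+\frac12\|\nabla_\perp\Psi\|^2$, and $Q$ is the mean of $G_1(n-1)^2+G_2(s_z-m)^2+G_3(n-1)(s_z-m)$. Completing the square in two ways gives

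$$Q\ge\tfrac12(1-\rho^2)G_1\mathcal C^2,\qquad Q\ge(1-\rho^2)G_2\|s_z-m\|^2 . \tag{11}$$

In view of Sect. 3 we treat any $\Gamma\ge G_2$, for which $\mathcal E=\overline{\mathcal H}+(\Gamma-G_2)m^2+{\rm const}$. Mixing a minimizer with a small weight of another state shows that it is a ground state at the detuning $\delta+4(\Gamma-G_2)m$. Hence (I) applies to it.

We need two families of trial states. Let $\chi_z=(\sqrt{1+z},-\sqrt{1-z})^T/\sqrt2$. A plane wave of polarization $z$ has

$$K\ge f(z)=\tfrac12\left(\sqrt{1-z^2}-w\right)^2,$$

with equality for $e^{izx}\chi_z$. For $w<1$ and $|m|\le k$, take the superposition [2,3] of $e^{\pm ikx}\chi_{\pm k}$ with amplitudes $\sqrt{(1\pm m/k)/2}$. It has $\eta=0$, $s_z\equiv m$ and $n=1+w\sqrt{1-m^2/k^2}\cos2kx$, so its energy is

$$T(m)=a(k^2-m^2)+\Gamma(m-D)^2,\qquad a=\frac{G_1w^2}{2k^2}. \tag{12}$$

**(II) Stability window.** *Minimizers of $\mathcal E$ contain no stripes if*

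$$|\Delta|\ge\Delta_+=4\Gamma k . \tag{13}$$

*Conversely, let $w<1$, and choose $b<E_r/2$ with $a<b\le(1-\rho^2)G_2$. Suppose that*

$$m_*^2=k^2-\frac{4b^2w^2}{(b-a)(E_r-2b)}$$

*is positive. Then stripes occupy a positive fraction of the volume in every minimizer if*

$$|\Delta|<\Delta_-=4(\Gamma-a)\,m_*-4\sqrt{a(\Gamma-a)(k^2-m_*^2)} . \tag{14}$$

To prove (13), average the identity $s_y'=-2(s_x+wn)+2{\rm Re}\,\Psi^\dagger\sigma_y\eta$. This gives

$$|\overline{s_x}+w|\le\|\eta\| . \tag{15}$$

Since $\overline{s_x}^{\,2}+m^2\le1$, every state obeys

$$\mathcal E\ge Q+\tfrac12\left(w-\sqrt{1-m^2}\right)_+^2+\Gamma(m-D)^2 .$$

For $|D|\ge k$, the last two terms reach their minimum at a point $|m|\ge k$. There the first of them equals $f(m)$, so a plane wave attains this minimum. Every minimizer then has $Q=0$ and constant density, and (I) excludes stripes.

To prove (14), suppose that a minimizer contains no stripes. By (I) it is a mixture of plane waves, so $K\ge\overline{nf(s_z/n)}$. We use the inequality

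$$f(z)+2bk|z|\ge2bk^2-\frac{8b^2w^2}{1-4b}.$$

It is obvious for $|z|\ge k$. Otherwise, put $y=\sqrt{1-z^2}-w$, use $k|z|\ge z^2=k^2-2wy-y^2$, and minimize over $y$.

Multiply this inequality by $n$ and average. With (11) and $\|s_z\|^2\ge2k\overline{|s_z|}-k^2$, we obtain

$$K+Q\ge a(k^2-m^2)+(b-a)(m_*^2-m^2).$$

Comparison with $T(m)$ forces $|m|\ge m_*$.

The minimum of $T$ lies at $m_0=\Gamma D/(\Gamma-a)$, and (14) implies $|D|\le|m_0|<m_*\le k$. Consequently

$$\mathcal E\ge\Gamma(m_*-|D|)^2=T(m_0)+(\Gamma-a)(m_*-|m_0|)^2-a(k^2-m_*^2).$$

Condition (14) makes the right-hand side larger than $T(m_0)$. This contradicts minimality and proves (II).

For $G_3=0$ and $b=G_2$, the requirement $a<b$ is $\Omega<4E_r\sqrt{2\gamma/(1+2\gamma)}$. This is the known low-density range of the stripe phase [2,3].

**(III) Contrast.** *For $|D|<k$, every minimizer of $\mathcal E$ satisfies*

$$\sqrt{1-\rho^2}\;\mathcal C\le\mathcal C_0\equiv w\sqrt{1-\frac{D^2}{k^2}}\le1-\frac{|\Delta|}{4\Gamma}. \tag{16}$$

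*For $w<1$, every state satisfies*

$$\left(\mathcal C^2+\frac{w^2}{k^2}\|s_z\|^2\right)^{1/2}\ge w-\frac{8}{k^3}\sqrt{\frac{K}{E_r}} . \tag{17}$$

Equation (16) follows from (11), from $\mathcal E\le T(D)=G_1\mathcal C_0^2/2$, and from the identity $\mathcal C_0^2=(1-|D|)^2-(k-|D|/k)^2$.

To prove (17), define $\alpha=(n+ws_x)/k$ and $\xi=(s_x+wn)/k+is_y$. They satisfy

$$n=(\alpha-w\,{\rm Re}\,\xi)/k,\qquad \alpha^2=|\xi|^2+s_z^2 .$$

Under $\Psi\to e^{iZt}\Psi$ the quantity $\alpha$ is conserved and $\xi\to e^{-2ikt}\xi$. Conservation of $\alpha$ bounds the matrix norm of $e^{iZt}$ by $\kappa=(1+w)/k$.

Duhamel's formula now gives $\|\Psi(x+t)-e^{iZt}\Psi(x)\|\le\kappa|t|\,\|\eta\|$. The corresponding densities thus differ by at most $\kappa(1+\kappa)|t|\,\|\eta\|$ in mean absolute value.

With $\tau=\pi/2k$, define the local fringe amplitude

$$\hat n(x)=\frac1\tau\int_{-\tau}^{\tau}n(x+t)\,e^{2ikt}\,dt .$$

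For the field $e^{iZt}\Psi(x)$ this integral equals $-w\xi(x)/k$. Therefore $\overline{|\hat n+w\xi/k|}\le\tau\kappa(1+\kappa)\|\eta\|$. Bessel's inequality on each window gives $\|\hat n\|\le\mathcal C$. The left-hand side of (17) is thus at least

$$\overline{\left(|\hat n|^2+w^2s_z^2/k^2\right)^{1/2}}\ \ge\ \frac wk\,\overline\alpha-\tau\kappa(1+\kappa)\|\eta\| .$$

By (15), $w\overline\alpha/k\ge w-w^2\|\eta\|/k^2$. The total coefficient of $\|\eta\|$ is

$$k^{-3}\left[w^2k+\frac\pi2(1+w)(1+w+k)\right]<8k^{-3},$$

because $w^2k<0.39$ and $w+k\le\sqrt2$. Since $\|\eta\|^2\le K/E_r$, this proves (III).

At equilibrium $\Gamma=G_2$. Equations (13) and (16) then show that any ground state containing stripes obeys

$$\sqrt{1-\rho^2}\;\mathcal C+\frac{|\Delta|}{4G_2}\le1 . \tag{18}$$

For $G_3=0$ this bound is sharp at every $0<|D|<1$. Choose $k^2=|D|$ and let $G_1\to0$ at fixed $G_2$. Then $\mathcal E\to0$, so $K\to0$ and $\|s_z-D\|\to0$. Equations (16) and (17) give $\mathcal C\to1-|D|$.

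## 3 Stabilizing the stripe phase in a ring

According to (18), no choice of layers or scattering lengths in (2) sustains equilibrium stripes beyond $|\Delta|=4G_2$. For the $^{41}$K phase diagram of [7], this is about $0.2E_r$. Reaching the polarized phase, however, requires the gas to exchange canonical momentum with the trap, and this exchange can be suppressed.

Consider a thin, rotationally symmetric ring of radius $R$, with Raman beams carrying orbital angular momenta $\pm\ell$ [8]. It is described by (1) with $k_0=\ell/R$, and we take the limit of a long ring. The canonical momentum per particle, $P=\overline{{\rm Im}\,\Psi^\dagger\Psi'}$, is conserved by collisions and by any time dependence of $\Omega$ and $\delta$. A balanced mixture initially at rest has $P=0$. The relevant state after relaxation is therefore the one of lowest energy at $P=0$.

Martone and Shlyapnikov [17] studied stripes at fixed $P$ and zero detuning, leaving finite detuning aside. The Doppler mechanism used below also underlies the suppression of the superfluid density found in [18].

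**(IV) Screening of the detuning.** *The states of lowest energy at $P=0$ are of the form $\Psi=e^{-imx}\Phi$, where $\Phi$ minimizes (10) with*

$$\Gamma=G_2+E_r . \tag{19}$$

*Statements (I)–(III) therefore hold for them with this value of $\Gamma$, and with $K$ evaluated on $\Phi$.*

Indeed, a boost leaves $n$ and $s_i$ unchanged, shifts $P$ by $v$, and gives

$$\overline{\mathcal H}[e^{ivx}\Psi]=\overline{\mathcal H}[\Psi]+v(P-m)+\tfrac12v^2 .$$

If $\Psi$ has $P=0$, then $\Phi=e^{imx}\Psi$ satisfies $\overline{\mathcal H}[\Psi]=\overline{\mathcal H}[\Phi]+m^2/2$. Conversely, any $\Phi$ with momentum $P_\Phi$ can be boosted to $P=0$, where its energy is $\overline{\mathcal H}[\Phi]+m^2/2-(P_\Phi-m)^2/2$. The constrained minimum thus equals the unconstrained minimum of $\overline{\mathcal H}+E_rm^2$, which proves (IV).

The density profile is exactly that of an equilibrium ground state at the detuning $\delta+4E_rm$. As the gas polarizes, the Raman recoil sets it in motion with velocity $-mk_0$, and the Doppler shift cancels most of the applied detuning.

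In the dilute limit, $G_i/E_r\to0$ at fixed ratios with $a<(1-\rho^2)G_2$, the bounds (13) and (14) coincide. The critical detuning becomes independent of the interactions:

$$\Delta_\pm\to\sqrt{16E_r^2-\Omega^2}. \tag{20}$$

For $G_3=0$ the contrast is also determined in this limit. Let $V=\|s_z-m\|^2$. The bound $\mathcal E\le G_1\mathcal C_0^2/2$ gives $K\to0$, $m-D\to0$ and $\mathcal C^2+2\gamma V\le\mathcal C_0^2$. Equation (17) gives $\mathcal C^2+w^2V/k^2\ge\mathcal C_0^2-o(1)$. Since $2\gamma>w^2/k^2$, we conclude that $V\to0$ and

$$\mathcal C\to\frac{\Omega}{4E_r}\sqrt{1-\frac{\Delta^2}{16E_r^2-\Omega^2}} . \tag{21}$$

The ring therefore retains the full zero-detuning contrast for all $|\Delta|\ll4E_r$.

At finite density, (13) and (14) can be evaluated directly. We take the two configurations of [5], each at half its critical Raman coupling, with the representative value $G_1=0.4E_r$ and $b=(1-\rho^2)G_2$. The table gives $[\Delta_-,\Delta_+]$ in units of $E_r$, rounded outwards.

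| Configuration | $\gamma$ | Effective $\Omega/E_r$ | Equilibrium | Ring |
|---|---|---|---|---|
| $^{87}$Rb, single layer | 0.0012 | 0.095 | [0.0014, 0.0020] | [4.000, 4.001] |
| $^{87}$Rb, bilayer | 0.25 | 1.155 | [0.26, 0.39] | [3.89, 4.22] |

The equilibrium intervals are consistent with the estimates of [5], about $10^{-3}E_r$ and $0.3E_r$. At equal $E_r$, the ring widens the window by at least a factor of 2000 in the first case and 10 in the second. The gain is of order $1+E_r/G_2$, so it is smaller for rings with small $\ell/R$.

Some protection remains even without relaxation. Let $\Psi(t)$ solve the time-dependent Gross-Pitaevskii equation on a ring of any length, with $P=0$ and a varying detuning $\delta(t)$. Evaluate $\mathcal E$ on $e^{imx}\Psi$ with $\Gamma$ given by (19). Then $d\overline{\mathcal H}/dt=(m/2)\,d\delta/dt$ implies $d\mathcal E/dt=2\Gamma(D-m)\,dD/dt$. Since $\Gamma(m-D)^2\le\mathcal E$, we find

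$$\sqrt{\mathcal E(t)}\le\sqrt{\mathcal E(0)}+\frac{1}{4\sqrt\Gamma}\int_0^t\left|\frac{d\delta}{dt'}\right|dt' . \tag{22}$$

Inserting $K\le\mathcal E$ and $\|s_z\|\le|D|+[\mathcal E/(1-\rho^2)G_2]^{1/2}$ into (17) bounds the contrast from below at all times.

For example, take the dilute limit with $G_3=0$, and start at $\Delta=0$ from the balanced stripe, for which $\mathcal E=ak^2$. To leading order, the fringes survive any detuning history whose total variation is below $4k\sqrt{E_r}\,(\sqrt{G_2}-\sqrt a)$. This scale is proportional to $\sqrt{G_2E_r}$ rather than to $G_2$.

## 4 Conclusions

We have proved that mean-field ground states of a miscible spin-orbit-coupled condensate consist of plane waves or exactly periodic stripes. At equilibrium, the contrast of the stripes and the detuning they tolerate compete according to (18). Conservation of momentum in a ring raises the scale of the critical detuning from $4G_2$ to $4(G_2+E_r)$, and it can be combined with the bilayer or with Feshbach tuning.

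These results concern the uniform Gross-Pitaevskii theory at zero temperature. The protection in the ring lasts only as long as trap imperfections do not change the angular momentum. At finite density, (14) does not exclude coexistence of stripes with plane-wave domains at a first-order transition, and the lower bound (17) is informative only at weak coupling.

## References

1. Y.-J. Lin, K. Jiménez-García, I. B. Spielman, Nature **471**, 83 (2011).
2. T.-L. Ho, S. Zhang, Phys. Rev. Lett. **107**, 150403 (2011).
3. Y. Li, L. P. Pitaevskii, S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012).
4. G. I. Martone, Y. Li, S. Stringari, Phys. Rev. A **90**, 041604 (2014).
5. G. I. Martone, arXiv:1505.02088.
6. J.-R. Li et al., Nature **543**, 91 (2017).
7. C. S. Chisholm et al., Science **391**, 480 (2026); arXiv:2412.13861.
8. N.-C. Chiu, Y. Kawaguchi, S.-K. Yip, Y.-J. Lin, arXiv:2005.12007.
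9. G. I. Martone, S. Stringari, arXiv:2608.10722.
10. Y. Li, G. I. Martone, L. P. Pitaevskii, S. Stringari, Phys. Rev. Lett. **110**, 235302 (2013).
11. G. I. Martone, S. Stringari, arXiv:2107.06425.
12. A. Aftalion, R. Rodiac, arXiv:1710.03644.
13. M. Lewin, P. T. Nam, arXiv:2310.03495.
14. R. Mañé, Bol. Soc. Bras. Mat. **28**, 141 (1997).
15. S. Müller, Calc. Var. Partial Differ. Equ. **1**, 169 (1993).
16. A. Giuliani, J. L. Lebowitz, E. H. Lieb, Commun. Math. Phys. **286**, 163 (2009).
17. G. I. Martone, G. V. Shlyapnikov, arXiv:2506.07322.
18. Y.-C. Zhang et al., Phys. Rev. A **94**, 033635 (2016).
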